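\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{Feasible Status Profiles: An Ironing Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xiao (2024) shows that an increasing status profile can be induced by an allocation of positional goods exactly when it vanishes below a cutoff and is majorized by the quantile rank above it. I give a short, self-contained proof by writing the allocation down. Draw $\omega$ uniformly from $[0,1]$, iron the function $s-\omega F$, where $s$ is the target profile and $F$ is the type distribution, and pool buyers on the ironed intervals. A single envelope inequality shows that expected status equals $s$. The proof needs no extreme points, no compactness in a function space, and no Choquet representation.
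\end{abstract}

\begin{quote}
``\emph{\dots proofs may be constructive but they involve rather arbitrary choices\dots}''

\hfill --- David Aldous and Brett Kolesnik (2018), on the convex order
\end{quote}

\section{Introduction}

A buyer of a positional good pays for a place in a ranking. Places are in fixed supply, so a seller cannot promise buyers whatever expected ranks she likes. An airline, for instance, can form boarding groups in many ways and can randomize among them, but it cannot board half of its passengers in the first tenth of the queue.

\citet[Theorem 1]{Xiao2024} determines which promises can be kept. An increasing profile of expected ranks, or \emph{status profile}, is feasible exactly when no upper interval of buyers is promised more than it would get under full separation, and the participants as a whole are promised exactly that much. This theorem is the basis of that paper's analysis of revenue and welfare.

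The hard direction is sufficiency. The existing proof imports two results of \citet[henceforth KMS]{KMS2021}. One identifies the extreme points of the set of majorized profiles. The other, which rests on compactness in $L^1$ and Choquet's theorem, represents each profile by a probability measure on those extreme points. The measure is then realized as a function of a uniform random variable. This shows that a suitable lottery exists but does not say what it is.

In this paper, I replace these three steps with a formula. To deliver a profile $s$ when types have distribution $F$, the seller draws $\omega$ uniformly from $[0,1]$, irons $s-\omega F$, and makes each ironed interval a tier. The reason this works is brief. At $\omega=0$ the ironed function is $s$, because $s$ is increasing. At $\omega=1$ it is zero, because $s$ is majorized by $F$. In between, it falls at a rate equal to the average of $F$ over the buyer's tier, which is the buyer's realized status. Expected status is therefore the total fall, which is $s$.

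Necessity follows from counting pairwise comparisons. The full proof, in Appendix~\ref{app:main}, uses only convex functions of one variable and basic integration, and it matches the target type by type. As extensions, which the proof does not use, I show that the lottery is the only one with nested menus and that the same formula handles other specifications of status.

\paragraph{Literature Review.}
The model and Theorem~\ref{thm:main} are due to \citet{Xiao2024}. The extreme-point approach to majorization goes back to \citet{Ryff1967} and is developed for monotone functions by KMS. \citet{KMS2026} give simpler proofs of the characterization of extreme points, which is one input to Xiao's argument. The proof here uses neither that characterization nor a representation theorem.

With finitely many agents, the corresponding results are the theorems of \citet{Rado1952} on mixtures of permutations and of \citet{Landau1953} and \citet{Moon1963} on tournament scores. My proof of necessity is the classical counting argument for tournaments, with integrals in place of sums. For sufficiency in the finite case, \citet{AldousKolesnik2018} obtain a random ranking from the theorems of Strassen and Birkhoff, and \citet{HMU2016} compute one by a combinatorial algorithm. I work in the continuum directly, so no limit of finite lotteries is needed.

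Ironing is due to \citet{Myerson1981}, and the way I integrate the envelope inequality is the familiar proof of payoff equivalence \citep[see also][]{MilgromSegal2002}. The closest mathematical antecedent is the theory of sticky particles \citep{BrenierGrenier1998,NatileSavare2009}. There, positions at time $t$ are found by ironing initial position plus $t$ times initial velocity, and each cluster moves at the average initial velocity of its members. My envelope identity is an integrated form of that known fact, and I prove it directly. What I add is the choice of $s$ as position and $-F$ as velocity, with time as the randomization device. I am not aware of an earlier proof of feasibility along these lines.

\section{Model}

\subsection{Setup}

I recall the part of the model of \citet{Xiao2024} that concerns feasibility. There is a unit mass of buyers with types in $\Theta=[0,\bar\theta]$, where $\bar\theta=\infty$ is allowed. The type distribution $F$ has a positive density. A random variable $\omega$, uniform on $[0,1]$, is shared by all buyers.

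An \emph{allocation} is a measurable map $\chi\colon\Theta\times[0,1]\to\mathbb R_+$, where good $0$ stands for not buying. Participation is deterministic: each type receives a positive good either for every $\omega$ or for none. One type may be exempted from this rule, for the reason given in Remark~\ref{rem:cutoff}.

Let $G_\chi(\cdot\mid\omega)$ be the distribution function of $\chi(\cdot,\omega)$. The status that good $x$ confers under a distribution $G$, with left limits $G^-$, is
\[
S(x,G)=\frac{G^-(x)+G(x)}{2}\quad\text{for }x>0,\qquad S(0,G)=0.
\]
A profile $s\colon\Theta\to[0,1]$ is \emph{feasible} if some allocation satisfies
\[
s(\theta)=\E_\omega\bigl[S(\chi(\theta,\omega),G_\chi(\cdot\mid\omega))\bigr]\quad\text{for every }\theta\in\Theta.
\]
Throughout, ``increasing'' is meant in the weak sense.

\subsection{An Ironing Approach}

\begin{theorem}[Feasibility; Xiao, 2024]\label{thm:main}
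Let $s\colon\Theta\to[0,1]$ be increasing. Then $s$ is feasible if and only if, for some $\theta_0\in[0,\bar\theta]$, it vanishes on $[0,\theta_0)$ and satisfies
\[
\int_\theta^{\bar\theta}s\dd F\le\int_\theta^{\bar\theta}F\dd F\quad\text{for all }\theta\in[\theta_0,\bar\theta],\text{ with equality at }\theta_0.
\]
\end{theorem}

\begin{remark}\label{rem:cutoff}
The exemption from deterministic participation is used only for the cutoff type, and only if $0<s(\theta_0)<F(\theta_0)$. In that case it is unavoidable: the equality at $\theta_0$ forces nonparticipants to have mass $F(\theta_0)$, and anyone who always participates has at least that status. If no exemption is allowed, the construction still matches $s$ at every type other than $\theta_0$.
\end{remark}

The proof is in Appendix~\ref{app:main}. To describe the allocation, label buyers by their quantiles $\tau=F(\theta)$, regard $s$ as a function of $\tau$, and suppose $q=F(\theta_0)<1$. On $[q,1]$, define
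\begin{equation}\label{eq:def}
A(\tau)=\int_q^\tau s(t)\dd t,\qquad B(\tau)=\int_q^\tau t\dd t,\qquad K_\omega=\conv(A-\omega B),
\end{equation}
where $\conv H$ is the greatest convex function below $H$. Let
\[
Z_\omega=\{\tau\in[q,1]: K_\omega(\tau)=A(\tau)-\omega B(\tau)\}
\]
be the contact set, and call the components of $[q,1]\setminus Z_\omega$ its \emph{gaps}. These are the ironed intervals. The seller excludes quantiles below $q$ and rounds every other quantile down to the contact set:
\begin{equation}\label{eq:chi}
\chi(\tau,\omega)=
\begin{cases}
0,&\tau<q,\\
1+\max\{z\in Z_\omega: z\le\tau\},&\tau\ge q.
\end{cases}
\end{equation}

For intuition, consider a buyer in a gap $(a,b)$. His realized status is $(a+b)/2$, and the slope of $K_\omega$ at his quantile is
\[
\frac{1}{b-a}\int_a^b s(t)\dd t-\omega\,\frac{a+b}{2}.
\]
As $\omega$ rises, the endpoints $a$ and $b$ move, but they are chosen optimally, so their movement should have no first-order effect. The slope then falls at a rate equal to the buyer's status, and it travels from $s$ to $0$. Inequality~\eqref{eq:key} in the appendix makes this precise without differentiating $a$ or $b$.

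\begin{example}[Two menus]
Let $q=0$ and $s(\tau)=\lambda\tau+(1-\lambda)/2$ with $\lambda\in[0,1]$. Then $A-\omega B$ is convex for $\omega\le\lambda$ and strictly concave otherwise. The seller separates everyone with probability $\lambda$ and pools everyone with probability $1-\lambda$.
\end{example}

\begin{example}[A bottom tier of random size]
Let $q=0$ and $s(\tau)=1/3+\tau^2/2$. Ironing $s(\tau)-\omega\tau$ pools the quantiles below $\min\{3\omega/2,1\}$ and separates the rest. Buyer $\tau$ has expected status
\[
\frac{2\tau}{3}\cdot\tau+\int_{2\tau/3}^{2/3}\frac{3\omega}{4}\dd\omega+\frac13\cdot\frac12=\frac13+\frac{\tau^2}{2}.
\]
\end{example}

\section{Extensions}\label{sec:ext}

\subsection{Nested Menus}

Many lotteries can induce the same profile, but one property singles out \eqref{eq:chi}. Call a closed set $Y\subseteq[q,1]$ containing $q$ and $1$ a \emph{menu}. It pools buyers on its gaps and separates the others, as in \eqref{eq:chi}. A family of menus $(Y_\omega)_{\omega\in[0,1]}$ is \emph{nested} if $Y_{\omega'}\subseteq Y_\omega$ whenever $\omega\le\omega'$, so that tiers only merge as $\omega$ rises.

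\begin{proposition}[Uniqueness]\label{prop:nested}
Let $s$ satisfy the conditions of Theorem~\ref{thm:main} with $q<1$. The family $(Z_\omega)$ is nested. If a nested family $(Y_\omega)$ induces $s$ almost everywhere, then $Y_\omega=Z_\omega$ for almost every $\omega$.
\end{proposition}

\subsection{Other Specifications of Status}

Suppose that a tier confers the average of some function $g$ of its members' quantiles. The baseline model has $g(\tau)=\tau$, and the signaling specification in \citet{Xiao2024} has $g=F^{-1}$.

\begin{proposition}[General status]\label{prop:general}
Let $s$ and $g$ be increasing and integrable on $(0,1)$, with $\int_\tau^1 s\le\int_\tau^1 g$ for all $\tau$ and equality at $0$. Define $Z_\omega$ as above, taking $q=0$ and $B(\tau)=\int_0^\tau g$. Let $g_\omega$ be obtained from $g$ by averaging it over each gap of $Z_\omega$. Then $s=\E_\omega[g_\omega]$ almost everywhere.
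\end{proposition}

The functions $g_\omega$ have the form of the extreme points found by KMS. The proposition thus gives a formula for a mixture whose existence they derive from Choquet's theorem.

\section{Conclusion}

The two hypotheses of the feasibility theorem describe the two ends of one path. Monotonicity says that ironing leaves $s$ unchanged, and majorization says that ironing flattens $s-F$ to zero. A uniformly chosen point of the path between them supplies the lottery. The argument depends on pooling preserving total status, so it does not address specifications in which ties receive a weight other than one half.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Label buyers by quantiles, so that types are uniform on $[0,1]$. (If $\bar\theta=\infty$, the quantile $1$ represents no buyer; set $s(1)=1$.) With $q=F(\theta_0)$, the condition of the theorem reads
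\begin{equation}\label{eq:maj}
s=0\text{ on }[0,q),\qquad \int_\tau^1 s\le\frac{1-\tau^2}{2}\ \text{ for }\tau\in[q,1],\text{ with equality at }q.
\end{equation}

($\Longrightarrow$) Fix $\omega$. Let $k(u,t)$ be $1$, $\frac12$, or $0$ according as $\chi(u,\omega)$ is greater than, equal to, or less than $\chi(t,\omega)$. The status of type $u$ is at most $\int_0^1k(u,t)\dd t$, with equality if $u$ participates. Since $k(u,t)+k(t,u)=1$, a set $E$ of mass $1-\tau$ has total status at most
\[
\iint_{E\times E}k+\iint_{E\times E^c}k\le\frac{(1-\tau)^2}{2}+(1-\tau)\tau=\frac{1-\tau^2}{2},
\]
and this bound is attained if $E$ is the set of participants. Let $q$ be the mass of nonparticipants. Averaging over $\omega$ gives $\int_\tau^1s\le(1-\tau^2)/2$ for all $\tau$, and $\int_0^1s=(1-q^2)/2$. Finally, $s\ge0$ is increasing and vanishes on a set of mass $q$, so it vanishes on $[0,q)$. This proves \eqref{eq:maj}.

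\medskip
($\Longleftarrow$) If $q=1$, serve only type $1$, with probability $s(1)$. So let $q<1$, and take $A$, $B$, and $K_\omega=\conv(A-\omega B)$ from \eqref{eq:def}. Since $s$ is increasing, $A$ is convex. By \eqref{eq:maj}, $A-B$ is nonnegative and vanishes at $q$ and $1$. Hence
\begin{equation}\label{eq:ends}
K_0=A,\qquad K_1=0.
\end{equation}

\emph{Step 1: The allocation.} As usual in ironing, $K_\omega$ is continuous, the closed set $Z_\omega$ contains $q$ and $1$, and $K_\omega$ is affine on each gap.\footnote{Here is the proof, for any continuous $H$ on $[q,1]$. For each $\varepsilon>0$, a sufficiently steep line through $(q,H(q)-\varepsilon)$ lies below $H$. So $\conv H$ agrees with $H$ at $q$ and is continuous there, and likewise at $1$. It is continuous in the interior by convexity. If $\conv H<H$ at a point, replacing $\conv H$ by its chord on a small interval around that point gives a weakly larger convex function below $H$. By maximality, $\conv H$ is already affine on that interval.}
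Define $\chi$ by \eqref{eq:chi}. Since $|K_\omega-K_{\omega'}|\le|\omega-\omega'|\max|B|$, the function $K_\omega(\tau)$ is jointly continuous and $\{(z,\omega):z\in Z_\omega\}$ is closed. So $\chi$ is upper semicontinuous, hence measurable.

Given $\omega$, each gap $(a,b)$ yields a tier $[a,b)$, and every other participant is alone in his tier. Realized status $s_\omega(\tau)$ is therefore $(a+b)/2$ on each such $[a,b)$ and $\tau$ elsewhere in $[q,1]$. Put $B_\omega(\tau)=\int_q^\tau s_\omega$. Because $\int_a^b s_\omega=\int_a^b t\dd t$ for each of the countably many gaps,
\begin{equation}\label{eq:interp}
B_\omega=B\text{ on }Z_\omega,\qquad B_\omega\text{ is affine on each gap of }Z_\omega.
\end{equation}

\emph{Step 2: The envelope inequality.} For all $\omega,\omega'\in[0,1]$,
\begin{equation}\label{eq:key}
K_{\omega'}\le K_\omega-(\omega'-\omega)B_\omega\quad\text{on }[q,1].
\end{equation}
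Indeed, on $Z_\omega$ the right side equals $A-\omega'B$, which is at least $K_{\omega'}$. The inequality extends across each gap of $Z_\omega$, because there the left side is convex and the right side is affine.

Using \eqref{eq:key} a second time, with $\omega$ and $\omega'$ exchanged, gives
\begin{equation}\label{eq:sandwich}
(\omega'-\omega)B_\omega\le K_\omega-K_{\omega'}\le(\omega'-\omega)B_{\omega'}.
\end{equation}
Fix $\tau$. By \eqref{eq:sandwich}, the function $\omega\mapsto B_\omega(\tau)$ is increasing, and summing \eqref{eq:sandwich} along any partition of $[0,1]$ places $K_0(\tau)-K_1(\tau)$ between its lower and upper Riemann sums. By \eqref{eq:ends},
\[
\int_0^1B_\omega(\tau)\dd\omega=K_0(\tau)-K_1(\tau)=A(\tau).
\]
By Fubini's theorem, this says that $\int_q^\tau\E_\omega[s_\omega]=\int_q^\tau s$ for every $\tau$. Thus $\chi$ induces $s$ outside a Borel null set $N\subseteq[q,1]$.

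\emph{Step 3: The null set.} Reassigning the types in $N$ changes no distribution $G_\chi(\cdot\mid\omega)$. Since $\chi$ takes values in $\{0\}\cup[1,2]$, goods $\frac12$ and $3$ always confer status $q$ and $1$, respectively. If $\tau\in N$ and $s(\tau)\ge q$, give $\tau$ good $3$ when $\omega<(s(\tau)-q)/(1-q)$ and good $\frac12$ otherwise. This covers every $\tau>q$ in $N$, because
\[
(\tau-q)s(\tau)\ge A(\tau)\ge B(\tau)\ge(\tau-q)q.
\]
If $s(q)<q$, give type $q$ good $\frac12$ when $\omega<s(q)/q$ and good $0$ otherwise. Every type $\tau$ now has expected status $s(\tau)$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
Since $B$ is strictly convex, \eqref{eq:interp} gives $B_\omega\ge B$, with equality exactly on $Z_\omega$. By \eqref{eq:sandwich}, $B_\omega$ increases with $\omega$, so $(Z_\omega)$ is nested.

Let $C_\omega(\tau)$ be the integral over $[q,\tau]$ of realized status under $Y_\omega$. Then $C_\omega$ is convex, affine on the gaps of $Y_\omega$, and at least $B$, with equality exactly on $Y_\omega$. By assumption, $\int_0^1C_\nu\dd\nu=A$. Set
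\[
L_\omega=\int_\omega^1C_\nu\dd\nu=A-\int_0^\omega C_\nu\dd\nu.
\]
The first expression shows that $L_\omega$ is convex and, by nestedness, affine on the gaps of $Y_\omega$. The second shows that $L_\omega\le A-\omega B$, with equality on $Y_\omega$ by nestedness. Hence $L_\omega\le K_\omega$. The reverse inequality holds on $Y_\omega$ and extends across its gaps by the convexity of $K_\omega$.

Summing \eqref{eq:sandwich} over partitions of $[\omega,1]$ now gives $\int_\omega^1C_\nu\dd\nu=K_\omega=\int_\omega^1B_\nu\dd\nu$ for all $\omega$. For almost every $\omega$, therefore, $C_\omega=B_\omega$ at all rational points, and so everywhere by continuity. For these $\omega$, $Y_\omega=\{C_\omega=B\}=\{B_\omega=B\}=Z_\omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
The functions $A$ and $B$ are continuous, \eqref{eq:ends} holds as before, and $B_\omega(\tau)=\int_0^\tau g_\omega$ satisfies \eqref{eq:interp}. Step 2 therefore gives $\int_0^1B_\omega\dd\omega=A$. As in Step 1, the nearest points $a\le\tau\le b$ of $Z_\omega$ are semicontinuous in $(\tau,\omega)$. Since $g_\omega(\tau)$ equals $(B(b)-B(a))/(b-a)$ if $a<b$ and $g(\tau)$ otherwise, it is jointly measurable. Also $\int|g_\omega|\le\int|g|$, so Fubini's theorem applies and yields $\E_\omega[g_\omega]=s$ almost everywhere.
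\end{proof}

\end{document}
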